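\documentclass[]{amsart}
\usepackage[]{amsmath, amsthm, amsfonts, amssymb}
\usepackage[all]{xy}

\newcommand {\C} {{\mathbb C}}
\newcommand {\Z} {{\mathbb Z}}
\newcommand {\dt} {{\bullet}}
\newcommand {\F} {{\mathcal F}}
\newcommand {\OO} {{\mathcal O}}
\newcommand {\X} {{\mathcal X}}
\newcommand {\an} {{\mathrm{an}}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}
\title{The combinatorial part of cohomology without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arapura, Bakhtary and W{\l}odarczyk bounded the weight zero cohomology of a
fibre of a proper map by the higher direct images of the structure sheaf.
We give a short proof of their theorem, in which Hodge theory is replaced by
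the congruence $d(g^p)\equiv 0 \pmod p$.
\end{abstract}

The cohomology of a complete complex variety $X$ can be computed from a
diagram of smooth complete varieties. The classes that come from the
incidences among the connected components of this diagram form the first step
$W_0H^i(X,\C)$ of Deligne's weight filtration \cite{deligne}. Arapura,
Bakhtary and W{\l}odarczyk call this the {\em combinatorial part}
$KH^i(X,\C)$. Their main theorem \cite[3.1]{abw}, which appears again in
\cite[3.1]{abw2}, embeds it in $H^i(X,\OO_X)$. More generally, for a proper
map $f:X\to Y$, it embeds $KH^i(f^{-1}(y),\C)$ in
$(R^if_*\OO_X)_y\otimes\OO_y/m_y$.

The proofs in \cite{abw,abw2} use the degeneration of the weight spectral
sequence and its compatibility with the Hodge filtration. For normal crossing
divisors, Stepanov \cite[2.3, 2.4]{step} has a more direct argument with
harmonic $(0,q)$-forms. Both rest on the Hodge theory of compact K\"ahler
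manifolds. We show here that this can be dispensed with, and that no spectral
sequence needs to degenerate. The reason is that a combinatorial class is
represented by an integer valued cocycle $c$. If $c$ is the coboundary of a
cochain of functions $b$, then modulo $p$ it is also the coboundary of $b^p$.
As $b^p$ is killed by $d$, the class of $c$ in de Rham cohomology is divisible
by $p$. This happens for every $p$, and so the class is zero. The proof of
proposition~\ref{prop:key} carries this out for complex linear combinations
of such cocycles. It draws only on general facts about coherent cohomology,
the Poincar\'e lemma and the Nullstellensatz.

The map $g\mapsto g^p$ from functions to the de Rham complex is the degree
zero part of the inverse Cartier operator \cite[7.2]{katz}. The idea of
controlling the Hodge filtration by Frobenius is familiar from the work of
Mazur \cite{mazur}, Ogus \cite{ogus} and Deligne--Illusie \cite{di}, and
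Srinivas--Takagi \cite{st} study it for exceptional divisors. We need none of
their theorems. What appears to be new is that this one map is enough to
prove the bound on $W_0$.

Varieties are reduced, separated and of finite type over $\C$, and may be
reducible. Points of varieties are closed points.

\section{Simplicial varieties and their models}

We begin with the definition of $W_0$. As in \cite{abw}, a simplicial space
$X_\dt$ is only required to have face maps $\delta_k:X_n\to X_{n-1}$. Let
$\F^\dt$ be a bounded complex of simplicial abelian sheaves on $X_\dt$, in
degrees $\ge 0$. Then $H^i(X_\dt,\F^\dt)$ is the cohomology of the total
complex of
\begin{equation}\label{eq:tot}
\Gamma(X_n,G^b\F^a_n),\qquad n,a,b\ge 0,
\end{equation}
where $G^\dt$ is the Godement resolution and the differential in the direction
of $n$ is $\delta=\sum(-1)^k\delta_k^*$. It has the usual functoriality and
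long exact sequences. Only the terms with $n\le i+1$ affect $H^i$, so in
studying it we may replace the other $X_n$ by the empty set. On a simplicial
complex variety we use the classical topology, and $\OO$ denotes the sheaf of
holomorphic functions.

By a {\em combinatorial cocycle} of degree $i$ we mean a locally constant
function $c:X_i\to\Z$ with $\delta c=0$. For any of the coefficients $\C$,
$\OO$ and $\Omega^\dt$, such a function is a cocycle in \eqref{eq:tot}, with
$a=b=0$. We write $[c]$ for its class in each case, and put
$$W_0H^i(X_\dt,\C)=\text{the $\C$-span of the classes $[c]$ in }H^i(X_\dt,\C).$$
For a simplicial variety, this is the image of the cohomology
$H^i(|\pi_0(X_\dt)|,\C)$ of the dual complex, or equivalently the smallest
step of the filtration by skeleta.

A {\em simplicial resolution} of a complete variety $X$ is a simplicial
variety $X_\dt$ with smooth complete terms, together with an augmentation
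$\pi:X_\dt\to X$ for which $\pi^*:H^*(X,\C)\to H^*(X_\dt,\C)$ is an
isomorphism. These exist by resolution of singularities
\cite[\S 6.2]{deligne}. The space
$$KH^i(X,\C)=W_0H^i(X,\C)$$
is constructed as the preimage of $W_0H^i(X_\dt,\C)$ under $\pi^*$, and we
take this as its definition. It does not depend on $X_\dt$, but our argument
applies to any choice. For a nonreduced scheme, one uses $X_{red}$.

The following lemma collects the standard facts needed to reduce modulo $p$.

\begin{lemma}\label{lemma:model}
Let $X_\dt$ be a simplicial variety whose terms are smooth and complete, and
empty in large degrees. Then $X_\dt=\X_\dt\otimes_A\C$ for a finitely
generated subring $A\subset\C$ and a simplicial scheme $\X_\dt$, smooth and
proper over $A$, with the following properties. Here $\X_\dt$ has the Zariski
topology, and $\Omega^\dt$ is its de Rham complex relative to $A$.
\begin{enumerate}
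\item[(a)] Every combinatorial cocycle on $X_\dt$ comes from one on $\X_\dt$.
\item[(b)] The $A$-module $H^i(\X_\dt,\Omega^\dt)$ is finitely generated.
\item[(c)] There are isomorphisms, taking $[c]\otimes 1$ to $[c]$,
$$H^i(\X_\dt,\OO)\otimes_A\C\cong H^i(X_\dt,\OO),\qquad
H^i(\X_\dt,\Omega^\dt)\otimes_A\C\cong H^i(X_\dt,\C).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The connected components of the $X_n$, the face maps between them and the face
relations form a finite collection of data. They therefore descend to smooth
proper schemes over some finitely generated $A\subset \C$
\cite[IV 8.8.2, 8.10.5, 17.7.8]{ega}. Let $\X_n$ be the disjoint union of the
models of the components of $X_n$. Then (a) is clear.

Filtering \eqref{eq:tot} by $n$ and then by $a$ gives a finite filtration,
whose quotients compute the groups $H^b(\X_n,\Omega^a)$. These are finitely
generated because $\X_n$ is proper \cite[III 3.2.1]{ega}, and (b) follows.
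Since $\C$ is flat over $A$, flat base change \cite[III 1.4.15]{ega} and GAGA
\cite[XII 4.3]{sga} show that pullback is an isomorphism
$$H^b(\X_n,\Omega^a)\otimes_A\C\cong H^b(X_n^\an,\Omega^a_{X_n^\an}).$$
By the five lemma, the same is true for the cohomology of $\X_\dt$ with
coefficients in $\OO$ or $\Omega^\dt$. This gives (c), because the holomorphic
de Rham complex resolves $\C$.
\end{proof}

\section{Reduction modulo $p$}

\begin{prop}\label{prop:key}
If $X_\dt$ is a simplicial variety with smooth complete terms, then the map
$H^i(X_\dt,\C)\to H^i(X_\dt,\OO)$ is injective on $W_0H^i(X_\dt,\C)$.
\end{prop}

\begin{proof}
Discard the $X_n$ with $n>i+1$, and choose $A$ and $\X_\dt$ as in
lemma~\ref{lemma:model}. Put $H=H^i(\X_\dt,\Omega^\dt)$, and let $K$ be the
fraction field of $A$. Take combinatorial cocycles $c_1,\ldots,c_r$ whose
classes form a basis of $W_0H^i(X_\dt,\C)$, and regard them as cocycles on
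$\X_\dt$.

Suppose that the $[c_j]$ become linearly dependent in $H^i(X_\dt,\OO)$. By
part (c) of the lemma, they are dependent in $H^i(\X_\dt,\OO)\otimes_AK$.
Multiplying a relation by a suitable nonzero element of $A$, and renumbering,
we get
\begin{equation}\label{eq:rel}
\sum_j\lambda_j[c_j]=0\ \text{ in } H^i(\X_\dt,\OO),\qquad
\lambda_j\in A,\quad \lambda_1\ne 0.
\end{equation}
On the other hand, the $[c_j]$ are independent in $H\otimes_AK$, again by (c).
So some $K$-linear functional is $1$ on $[c_1]$ and $0$ on the others. As $H$
is finitely generated, we can clear denominators to obtain an $A$-linear map
$$\ell:H\to A,\qquad \ell([c_1])=t\ne 0,\qquad \ell([c_j])=0\ \text{ for } j>1.$$
In a finitely generated domain over $\Z$, the maximal ideals have finite
residue fields and intersect in $0$ (the Nullstellensatz
\cite[4.19]{eisenbud}). Choose a maximal ideal $\mathfrak m\subset A$ with
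$t\lambda_1\notin\mathfrak m$, and let $p$ be the characteristic of
$A/\mathfrak m$.

Now consider, on $\X_\dt$, the map
$$\phi:\OO\longrightarrow\Omega^\dt/p\,\Omega^\dt,\qquad g\mapsto g^p .$$
It is additive, it commutes with the face maps, and
$d(g^p)=pg^{p-1}dg\equiv 0$. Thus it is a morphism of complexes of simplicial
abelian sheaves. Since $c_j$ takes integer values, Fermat's little theorem
gives $\phi(\sum\lambda_jc_j)=\sum\lambda_j^pc_j$. Applying $\phi$ to
\eqref{eq:rel}, we find that
$$h=\sum_j\lambda_j^p[c_j]\in H$$
maps to zero in $H^i(\X_\dt,\Omega^\dt/p\,\Omega^\dt)$. By smoothness, the
sheaves $\Omega^a$ are flat over $A$, so the sequence
$$0\to\Omega^\dt\xrightarrow{\ p\ }\Omega^\dt\to\Omega^\dt/p\,\Omega^\dt\to 0$$
is exact. Hence $h\in pH$, and therefore
$$t\lambda_1^p=\ell(h)\in pA\subseteq\mathfrak m .$$
This contradicts the choice of $\mathfrak m$.
\end{proof}

\section{The bound for a fibre}

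\begin{thm}[Arapura--Bakhtary--W{\l}odarczyk]\label{thm:main}
\begin{enumerate}
\item[]
\item[(a)] For a complete variety $X$, the map $H^i(X,\C)\to H^i(X,\OO_X)$
induced by the inclusion of the constants is injective on $KH^i(X,\C)$.
\item[(b)] For a proper morphism of varieties $f:X\to Y$ and any $y\in Y$,
the inclusion of the constants induces an injection
$$KH^i(f^{-1}(y),\C)\hookrightarrow (R^if_*\OO_X)_y\otimes\OO_y/m_y .$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the case of (b) where $Y$ is a point. For (b), let $Z$ be the
reduced fibre over $y$. We take the sheaf theoretic restriction of the
holomorphic functions on $X$ to $Z$, and put
$$M=H^i(Z^\an,\OO_{X^\an}|_{Z^\an}).$$
For a proper map of locally compact spaces, the stalks of the higher direct
images of a sheaf are its cohomology groups on the fibres
\cite[III 6.2]{iversen}. For a proper algebraic map, higher direct images of
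coherent sheaves commute with analytification \cite[XII 4.2]{sga}. Thus
$$M=(R^if^\an_*\OO_{X^\an})_y=(R^if_*\OO_X)_y\otimes_{\OO_y}\OO_{Y^\an,y},$$
and so $M/m_yM=(R^if_*\OO_X)_y\otimes\OO_y/m_y$. The map in (b) is the
restriction of $H^i(Z,\C)\to M\to M/m_yM$.

Let $\pi:Z_\dt\to Z$ be a simplicial resolution. Pulling back functions gives
a map $M\to H^i(Z_\dt,\OO)$. It kills $m_yM$, because the functions in $m_y$
pull back to zero on every $Z_n$. We therefore have a commutative square
$$
\xymatrix{
H^i(Z,\C)\ar[r]\ar[d]_{\pi^*}^{\cong} & M/m_yM\ar[d]\\
H^i(Z_\dt,\C)\ar[r] & H^i(Z_\dt,\OO)
}
$$
By proposition~\ref{prop:key}, the route through the lower left corner is
injective on $KH^i(Z,\C)$. Hence so is the top arrow.
\end{proof}

Passing through the analytic direct image, as we did in place of the formal
functions argument of \cite{abw}, is a standard device; compare
\cite[2.14]{steenbrink}.

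\begin{rmk}
The proof did not require $X$ or $Y$ to be reduced. It also gives the sharper
form of (a) noted in \cite{abw}. The kernel of
$H^i(X_\dt,\C)\to H^i(X_\dt,\OO)$ is the step $F^1$ of the Hodge filtration,
so proposition~\ref{prop:key} says that $KH^i(X,\C)$ injects into
$Gr_F^0H^i(X,\C)$.
\end{rmk}

\begin{cor}
If $f:X\to Y$ is a resolution of a variety with rational singularities, then
$KH^i(f^{-1}(y),\C)=0$ for all $y\in Y$ and $i>0$.
\end{cor}

\begin{proof}
In this case $R^if_*\OO_X=0$ for $i>0$.
\end{proof}

\begin{rmk}
By a theorem of Deligne, the surjection
$H^i(|\pi_0(X_\dt)|,\C)\to KH^i(X,\C)$ is an isomorphism. This separate fact
is what allows the corollary to be rephrased in terms of the Betti numbers of
a dual complex. We have neither used nor reproved it.
\end{rmk}

\begin{thebibliography}{ABW2}

\bibitem[ABW1]{abw} D. Arapura, P. Bakhtary, J. W{\l}odarczyk,
{\em The combinatorial part of the cohomology of a singular variety},
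arXiv:0902.4234 (2009).

\bibitem[ABW2]{abw2} D. Arapura, P. Bakhtary, J. W{\l}odarczyk,
{\em Weights on cohomology, invariants of singularities, and dual complexes},
Math. Ann. 357 (2013); arXiv:1102.4370.

\bibitem[D]{deligne} P. Deligne, {\em Th\'eorie de Hodge III},
Publ. Math. IH\'ES 44 (1974).

\bibitem[DI]{di} P. Deligne, L. Illusie,
{\em Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham},
Invent. Math. 89 (1987).

\bibitem[E]{eisenbud} D. Eisenbud,
{\em Commutative algebra with a view toward algebraic geometry},
Springer (1995).

\bibitem[EGA]{ega} A. Grothendieck, J. Dieudonn\'e,
{\em \'El\'ements de g\'eom\'etrie alg\'ebrique III, IV},
Publ. Math. IH\'ES 11 (1961), 28 (1966), 32 (1967).

\bibitem[I]{iversen} B. Iversen, {\em Cohomology of sheaves}, Springer (1986).

\bibitem[K]{katz} N. Katz,
{\em Nilpotent connections and the monodromy theorem: applications of a result
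of Turrittin}, Publ. Math. IH\'ES 39 (1970).

\bibitem[M]{mazur} B. Mazur, {\em Frobenius and the Hodge filtration},
Bull. Amer. Math. Soc. 78 (1972).

\bibitem[O]{ogus} A. Ogus, {\em Hodge cycles and crystalline cohomology},
in Lect. Notes in Math. 900, Springer (1982).

\bibitem[SGA1]{sga} A. Grothendieck, M. Raynaud,
{\em Rev\^etements \'etales et groupe fondamental},
Lect. Notes in Math. 224, Springer (1971).

\bibitem[ST]{st} V. Srinivas, S. Takagi,
{\em Nilpotence of Frobenius action and the Hodge filtration on local
cohomology}, Adv. Math. 305 (2017); arXiv:1503.08772.

\bibitem[Stb]{steenbrink} J. Steenbrink,
{\em Mixed Hodge structures associated with isolated singularities},
Proc. Sympos. Pure Math. 40, part 2 (1983).

\bibitem[Stp]{step} D. Stepanov,
{\em A note on resolution of rational and hypersurface singularities},
Proc. Amer. Math. Soc. 136 (2008); corrected version, arXiv:math/0602080.

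\end{thebibliography}

\end{document}
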